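\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rs}[1]{\sideset{}{^*}\sum_{#1}}

\title{Width of the Overlap Between Two Temperatures in the SK Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast the overlap between equilibrium configurations at two
temperatures shrinks in the Gaussian Sherrington--Kirkpatrick model with $N$
spins. When both temperatures are in the spin glass phase we prove that its
second moment is at least $cN^{-1+2/39}$. Temperature chaos, which is known to
hold, is therefore weak: the chaos susceptibility diverges at least as a power
of $N$. When one temperature is above $T_c$ and the other below, the overlap is
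Gaussian on the scale $N^{-1/2}$. We compute its variance from the Parisi
measure and show that it diverges at $T_c$ with exponent $3/2$.
\end{abstract}

In 2002 Billoire and Marinari \cite{BM}, quoted below as {\bf (BM)}, measured
the overlap between two temperatures in the Sherrington--Kirkpatrick (SK)
model. They suggested that {\em temperature chaos}, if present, is a weak
effect. Its presence has since been proved. Here we prove a quantitative form
of its weakness.

In replica theory the mode that couples two temperatures is soft, and chaos is
invisible at low orders \cite{KONDOR}. Rizzo and Crisanti \cite{RC} found it at
ninth order near $T_c$, with a free energy cost proportional to $N|q|^7$ for an
overlap $q$. By contrast, a fixed perturbation of the couplings is predicted to
give a Gaussian overlap of width $N^{-1/2}$ \cite{ASP}. These computations are
not rigorous.

Rigorous results on chaos were first obtained for classes of mixed $p$-spin
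models \cite{MIXED}. Lopatto \cite{LOP} then established full replica symmetry
breaking in the SK model at every $T<T_c$. Using this, Aronow and Lopatto
\cite{ALCHAOS} proved that the overlap between any two distinct temperatures
tends to zero. Their theorem does not give the scale of the overlap. It leaves
open whether two temperatures decorrelate as completely as two independent
samples do, and we know of no earlier rigorous lower bound that excludes this.

Let us recall the observable and what {\bf (BM)} found. Let $J$ be a symmetric
$N\times N$ matrix with independent centered Gaussian entries, of variance $1/N$
off the diagonal and $2/N$ on it. The Gibbs measure on $\{-1,1\}^N$ is
$Z_\beta^{-1}e^{\beta H(\sigma)}$ with $H(\sigma)=\frac12\sigma\cdot J\sigma$,
so that $\beta_c=1$. Given $J$, draw independent replicas
$\sigma^1,\sigma^2,\dots$ at $\beta_1$ and $\tau^1,\tau^2,\dots$ at $\beta_2$.
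We write $\E$ for the average over everything, and set
\[
 Q_{ac}=\frac{\sigma^a\cdot\sigma^c}N,\qquad
 \bar Q_{bd}=\frac{\tau^b\cdot\tau^d}N,\qquad
 P_{ab}=\frac{\sigma^a\cdot\tau^b}N,\qquad
 \chi_N=N\,\E P_{11}^2 .
\]
Thus $\chi_N/N$ is the quantity $q^{(2),(N)}_{T_1,T_2}$ of {\bf (BM)}. Chaos
means $\chi_N=o(N)$, while two independent samples would give $\chi_N=1$. With
binary couplings and $N\le4096$, {\bf (BM)} observed a broad distribution of
$P_{11}$, with at most a hint of a peak growing at zero.

To state our results, let $\mu$ be the Parisi measure at inverse temperature
$\beta$, let $\mathcal P(\beta)$ be the Parisi free energy, and put
\[
 x(q)=\mu([0,q]),\qquad \ell_\beta(q)=\beta\int_q^1x(u)\,du,\qquad
 \delta_N=\max\Big\{N^{-2/3},\
 \max_{i=1,2}\big(\mathcal P(\beta_i)-\tfrac1N\E\log Z_{\beta_i}\big)\Big\}.
\]
The Parisi formula \cite{GUERRA,TALPAR} gives $\delta_N\to0$. For
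$\beta_1,\beta_2>1$ its quantitative version, due to Aronow and Lopatto
\cite{ALRATE}, gives $\delta_N\le CN^{-2/3}$.

\begin{theorem}\label{T1}
For all $\beta_1,\beta_2>1$ there is $c>0$ such that
$\chi_N\ge c\,\delta_N^{-1/13}$ for large $N$. In particular
\[
 q^{(2),(N)}_{T_1,T_2}\ \ge\ c\,N^{-1+2/39}.
\]
\end{theorem}

\begin{theorem}\label{T2}
For $0<\beta_1<1<\beta_2$, the variable $\sqrt N\,P_{11}$ converges in law to a
centered Gaussian of variance
\[
 \chi=\int_0^1\frac{dq}{\big(1-\beta_1\ell_{\beta_2}(q)\big)^2}.
\]
As $\beta_1\uparrow1$ we have
$\chi\sim\frac\pi4\big(\frac12\beta_2x'(0)\big)^{-1/2}(1-\beta_1)^{-3/2}$,
where $x$ is taken at $\beta_2$ and $x'(0)>0$.
\end{theorem}

The proofs have three steps. A cavity argument gives a linear equation for
$P_{ab}$, with an error controlled by $\chi_N$ itself. We iterate this equation
a number of times that grows as a power of $N$, by representing powers of the
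replica matrix $Q$ as Chebyshev polynomials of $J$. Finally we show that
low-temperature configurations put enough weight near the top of the spectrum
of $J$ to make the resulting series large.

We first fix the tools. Put $p_{ab}=\sqrt NP_{ab}$ and $K=1+\chi_N$. A bar
marks objects of the second family of replicas. Constants depend on
$\beta_1,\beta_2$ and on the number of replicas in a formula. In the proof of
Theorem \ref{T1} this number is bounded independently of $N$ and of the index
$k$ used below.

If $X(c)$ depends on the replicas $1,\dots,n$ of one family and on a further
label $c$ of that family, define
\[
 \rs c\E X(c)=\sum_{c=1}^n\E X(c)-n\,\E X(n+1).
\]
These are the sums produced by differentiating Gibbs weights. The value does
not change if $n$ is increased. Repeated sums commute, because they equal the
value at $n=0$ of the polynomial in $n$ given by the ordinary sums over
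$\{1,\dots,n\}$.

Given finitely many replicas, the density of $J$ is proportional to
\[
 \exp\big(-\tfrac N4\|J\|_F^2+\text{a linear function of }J
 -n\log Z_{\beta_1}-\bar n\log Z_{\beta_2}\big),
\]
where $n,\bar n\ge0$ count the replicas and $\|\cdot\|_F$ is the Frobenius
norm. Since $\log Z$ is convex in $J$, this density is strongly log-concave.
(Log-concavity given a sampled configuration is also used in
\cite{BOUMOU,OAI}.) By the Bakry--\'Emery criterion \cite{BGL}, every
$L$-Lipschitz function $f$ of $J$ satisfies, under this conditional law,
\begin{equation}\label{CONC}
 \log\E e^{u(f-\E f)}\le u^2L^2/N,\qquad \operatorname{Var}f\le2L^2/N .
\end{equation}
If $g:\mathbb R\to\mathbb R$ is $L$-Lipschitz, then so is
$J\mapsto N^{-1}\sigma\cdot g(J)\sigma'$.

Let $U_k(2\cos\varphi)=\sin((k+1)\varphi)/\sin\varphi$ and $U_{-1}=0$. These
polynomials satisfy
\begin{equation}\label{CHEB}
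 \lambda U_k=U_{k+1}+U_{k-1},\qquad
 \frac{U_k(\lambda)-U_k(\lambda')}{\lambda-\lambda'}
 =\sum_{j=0}^{k-1}U_j(\lambda)U_{k-1-j}(\lambda').
\end{equation}
For $|\lambda|\le2+u$ with $u\ge0$ we have $|U_k|\le(k+1)e^{k\sqrt u}$ and
$|U_k'|\le(k+1)^3e^{k\sqrt u}$. Let $\hat J$ be $J$ with its eigenvalues
clipped to $[-2,2]$, and define
\[
 \tilde M^k_{ac}=N^{-1}\sigma^a\cdot U_k(\hat J)\sigma^c,\qquad
 M^k_{ac}=\E\big[\tilde M^k_{ac}\mid\sigma^a,\sigma^c\big].
\]
The model is invariant under permutations and sign changes of the sites. Hence
$M^k_{ac}$ is a function of $Q_{ac}$ for $a\ne c$, and $M^k_{aa}$ is the
constant
\[
 m_k=\int U_k\,d\nu,\qquad\text{where}\qquad
 \int g\,d\nu=N^{-1}\E\,\sigma^1\cdot g(\hat J)\sigma^1 .
\]
Thus $\nu$ is the mean spectral measure of a Gibbs sample. We have $M^0=Q$,
$|M^k_{ac}|\le k+1$, and by (\ref{CONC})
\begin{equation}\label{MCONC}
 \|\tilde M^k_{ac}-M^k_{ac}\|_2\le C(k+1)^3/\sqrt N .
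\end{equation}

We use two standard facts about $J$. First,
$\mathbb P(\|J\|>2+u)\le2e^{-Nu^2/4}$ \cite{DS}. Second, the Wasserstein-1
distance between the empirical eigenvalue distribution and the semicircle law
is $O(N^{-1/2})$ in $L^4$, a weak consequence of eigenvalue rigidity
\cite{EYY}.

We start by showing that $M^k$ plays the role of the replica matrix
$\beta_1^kQ^{k+1}$. The same lemma holds for the second family.

\begin{lemma}\label{LREC}
If $X$ is a function of finitely many replicas of both families, and not of
$J$, then for all $k\ge0$
\[
 \Big|\beta_1\rs c\E\big[XM^k_{1c}Q_{ca}\big]-\E\big[XM^{k+1}_{1a}\big]\Big|
 \le C(k+1)^5\sqrt{K/N}\,\|X\|_2 .
\]
\end{lemma}

\begin{proof}
Both terms are at most $C(k+1)\|X\|_2$, so we may assume $(k+1)^4\le\sqrt N$.
The tail bound on $\|J\|$ then gives
$\|U_j(J)-U_j(\hat J)\|=O((j+1)^3/\sqrt N)$ in $L^4$ for $j\le k+1$.

For the moment define $\tilde M$ with $J$ in place of $\hat J$. Integrate by
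parts in the last factor $J$ of $N^{-1}\E[X\,\sigma^1\cdot U_k(J)J\sigma^a]$.
By (\ref{CHEB}), with $\tr$ the normalized trace,
\begin{align*}
 \E\big[X(\tilde M^{k+1}_{1a}+\tilde M^{k-1}_{1a})\big]
 ={}&\sum_{j=0}^{k-1}\E\big[X\tilde M^j_{1a}\tr U_{k-1-j}(J)\big]
 +N^{-2}\E\big[X\,\sigma^1\cdot U_k'(J)\sigma^a\big]\\
 &+\beta_1\rs c\E\big[X\tilde M^k_{1c}Q_{ca}\big]
 +\beta_2\rs d\E\big[XN^{-1}(\sigma^1\cdot U_k(J)\tau^d)P_{ad}\big].
\end{align*}
The term $j=k-1$ cancels $\tilde M^{k-1}_{1a}$. For $i\ge1$ the semicircle
average of $U_i$ vanishes, so $\|\tr U_i(J)\|_4\le C(i+1)^3/\sqrt N$. The other
values of $j$ therefore contribute at most $C(k+1)^5N^{-1/2}\|X\|_2$. The term
with $U_k'$ is at most $C(k+1)^3N^{-1}\|X\|_2$.

Now return to $\hat J$, at a cost $C(k+1)^3N^{-1/2}\|X\|_2$. The last sum is
then at most $C(k+1)\sqrt{K/N}\,\|X\|_2$. Finally replace $\tilde M$ by $M$
using (\ref{MCONC}).
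\end{proof}

Next comes the equation for the overlap between the two temperatures. The
interpolation is of Talagrand's cavity type \cite{TALBOOK}, but we decouple the
two families from each other and leave each of them intact. No information on
the low-temperature phase is needed.

\begin{lemma}\label{LCAV}
Let $W$ and $\bar W$ be functions, bounded by $1$, of finitely many entries of
$Q$ and of $\bar Q$ respectively. Let $|F|,|F'|,|F''|\le1$, and evaluate $F$
and $F'$ at $p_{11}$. Then
\[
 \E\big[p_{ab}W\bar WF\big]
 =\beta_1\beta_2\rs{c,d}\E\big[Q_{ac}p_{cd}\bar Q_{db}W\bar WF\big]
 +\E\big[Q_{a1}\bar Q_{1b}W\bar WF'\big]+O(K/\sqrt N).
\]
\end{lemma}

\begin{proof}
Let $I$ be the set of sites $\{1\}$ or $\{1,2\}$, and let $J'$ be an
independent copy of $J$. For the second family only, replace $J_{ij}$ by
$tJ_{ij}+\sqrt{1-t^2}J'_{ij}$ on all pairs $i<j$ that meet $I$. Write $\E_t$
for the resulting average, so that $\E_1=\E$. Only the covariance between the
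two Hamiltonians depends on $t$. Hence, for a function $Y$ of the replicas,
\begin{equation}\label{DT}
 \frac d{dt}\E_tY=\beta_1\beta_2\rs{c,d}\E_t[YD_{cd}],\qquad
 D_{cd}=\frac1N\sum_{i<j,\ \{i,j\}\cap I\ne\emptyset}
 \sigma^c_i\sigma^c_j\tau^d_i\tau^d_j .
\end{equation}
We have $|D_{cd}|\le2|P_{cd}|+3/N$. Gronwall's inequality for $Y=P_{11}^2$
gives $\E_tP_{11}^2\le CK/N$. Using (\ref{DT}) twice, we get
\begin{equation}\label{DTT}
 \Big|\frac{d^2}{dt^2}\E_tY\Big|\le C\|Y\|_\infty K/N .
\end{equation}
At $t=0$ the law is invariant under flipping a site of $I$ in all the
$\tau$'s. When $I=\{1,2\}$ it is also invariant under exchanging sites $1$ and
$2$ in all the $\tau$'s.

First take $I=\{1,2\}$. Put $f_i=\sigma^a_i\sigma^c_i$, $h_i=\tau^b_i\tau^d_i$
and
\[
 \Delta=\frac1N\sum_if_ih_i-Q_{ac}\bar Q_{bd}
 =\frac1{2N^2}\sum_{i,j}(f_i-f_j)(h_i-h_j).
\]
By symmetry among sites, $\E\Delta^2=\frac14\E Y+O(1/N)$ with
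$Y=(f_1-f_2)(h_1-h_2)(f_3-f_4)(h_3-h_4)$. The exchange gives $\E_0Y=0$. The
derivative (\ref{DT}) also vanishes at $t=0$, since $Y$ is invariant under the
two flips and each monomial of $D$ is odd under one of them. So (\ref{DTT})
yields
\begin{equation}\label{FACT}
 \|\Delta\|_2\le C\sqrt{K/N}.
\end{equation}

Now take $I=\{1\}$, for which $D_{cd}=\sigma_1^c\tau_1^dP_{cd}-1/N$. Let
\[
 Y=\sigma_1^a\tau_1^b\,W\bar W\,F\big(p_{11}-\sigma^1_1\tau^1_1/\sqrt N\big).
\]
This is odd under the flip, so $\E_0Y=0$. By (\ref{DTT}), $\E Y$ equals the
derivative at $t=1$ up to $O(K/N)$. Restoring the argument $p_{11}$ of $F$ in
that derivative costs $O(\sqrt K/N)$. Thus
\[
 \sqrt N\,\E Y=\beta_1\beta_2\rs{c,d}
 \E\big[\sigma_1^a\sigma_1^c\tau_1^b\tau_1^d\,p_{cd}W\bar WF\big]+O(K/\sqrt N).
\]
On the other hand, site symmetry and Taylor's formula give
\[
 \E\big[p_{ab}W\bar WF\big]=\sqrt N\,\E Y
 +\E\big[\sigma_1^a\sigma_1^1\tau_1^b\tau_1^1\,W\bar WF'\big]+O(1/\sqrt N).
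\]
In both expressions, average the product of four spins over the sites and apply
(\ref{FACT}). Since $\|p_{cd}\|_2\le\sqrt K$, the error is $O(K/\sqrt N)$.
\end{proof}

We can now iterate. For $F$ as in Lemma \ref{LCAV}, define
\[
 v_0=\E[p_{11}F],\qquad
 v_{k+1}=\beta_1\beta_2\rs{a,b}\E\big[M^k_{1a}\bar M^k_{1b}\,p_{ab}F\big].
\]
We claim that for all $k\ge0$
\begin{equation}\label{STEP}
 v_k-v_{k+1}=m_k\bar m_k\,\E F'+O\big((k+1)^6K/\sqrt N\big).
\end{equation}
For $k=0$ this is Lemma \ref{LCAV} with $a=b=1$ and $W=\bar W=1$. For $k\ge1$,
that lemma with $W=M^{k-1}_{1a}/k$ and $\bar W=\bar M^{k-1}_{1b}/k$ gives
\begin{align*}
 v_k={}&(\beta_1\beta_2)^2\rs{a,b,c,d}
 \E\big[M^{k-1}_{1a}Q_{ac}\,p_{cd}\,\bar Q_{db}\bar M^{k-1}_{1b}F\big]\\
 &+\beta_1\beta_2\rs{a,b}
 \E\big[M^{k-1}_{1a}Q_{a1}\bar M^{k-1}_{1b}\bar Q_{b1}F'\big]+O(k^2K/\sqrt N).
\end{align*}
Perform the sums over $a$ and then over $b$ by Lemma \ref{LREC}. Each time
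$\|X\|_2\le C(k+1)\sqrt K$. The first line becomes $v_{k+1}$ and the second
becomes $m_k\bar m_k\E F'$, which proves (\ref{STEP}).

It remains to understand the moments $m_k$. This is where the spin glass phase
enters, through two properties of the Parisi measure. Both follow readily from
\cite{LOP}, and the second is also used in \cite{OAI}. We include the argument.

\begin{lemma}\label{LPAR}
For $\beta>1$ we have $\ell_\beta(0)=1$, and $x(q)=x'(0)q+O(q^2)$ as $q\to0$
with $x'(0)>0$. Consequently $1-\ell_\beta(q)\asymp q^2$ on $[0,1]$.
\end{lemma}

\begin{proof}
Let $\Phi(q,y)$ solve
$\Phi_q+\frac{\beta^2}2(\Phi_{yy}+x\Phi_y^2)=0$ with $\Phi(1,y)=\log\cosh y$.
Let $dY=\beta^2x\Phi_y\,dq+\beta\,dB$ with $Y_0=0$ and $B$ a Brownian motion,
and put $\Gamma(q)=\E\Phi_y(q,Y_q)^2$. The function $\Phi$ is even in $y$, has
bounded $y$-derivatives, and satisfies $0<\Phi_{yy}\le1$. By \cite{LOP}, $\mu$
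has support $[0,q_\beta]$ with $0<q_\beta<1$, and consists of a density smooth
on $[0,q_\beta]$ and an atom at $q_\beta$. Moreover
$\Gamma'=\beta^2\E\Phi_{yy}^2$, and along $Y$
\begin{equation}\label{LOPID}
 \Gamma(q)=q\quad(q\le q_\beta),\qquad
 x(q)=\frac{\E\Phi_{yyy}^2}{2\,\E\Phi_{yy}^3}\quad(q<q_\beta).
\end{equation}

The relation $\Gamma'(0)=1$ gives $\beta\Phi_{yy}(0,0)=1$. It\^o's formula
gives $\frac d{dq}\E\Phi_{yy}=-x\Gamma'$, and $\Phi_{yy}=1-\Phi_y^2$ at $q=1$.
Therefore
\[
 \Phi_{yy}(0,0)=1-\Gamma(1)+\int_0^1x\Gamma'\,dq=1-\int\Gamma\,d\mu
 =\int_0^1x\,dq,
\]
which proves $\ell_\beta(0)=1$.

The function $\psi=-\Phi_{yyy}$ vanishes at $y=0$, and $\psi(1,y)>0$ for $y>0$.
By It\^o's formula, $\psi\exp(3\beta^2\int x\Phi_{yy})$ is a bounded martingale
along $Y$. Stopping at $0$ gives, for $y>0$,
\[
 \psi(q,y)\ge\E\big[\psi(1,Y_1);\ Y>0\text{ on }[q,1]\ \big|\ Y_q=y\big].
\]
The drift lies in $[0,\beta^2]$ on $y>0$. For $y\le1$ and $q\le\frac12$, the
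path $y+\beta(B_\cdot-B_q)$ stays positive and ends in $[1,2]$ with probability
at least $cy$. On that event $Y$ stays positive and ends in $[1,2+\beta^2]$.
So $\psi(q,y)\ge cy$ in this range. Since $\E[Y_q^2;|Y_q|\le1]\ge cq$ for small
$q$, (\ref{LOPID}) gives $x(q)\ge cq$.
\end{proof}

\begin{lemma}\label{LEDGE}
Let $\beta\in\{\beta_1,\beta_2\}$ be larger than $1$, let $\nu$ be the mean
spectral measure at $\beta$, and put $\theta=\delta_N^{1/13}$. There are
$A,c>0$ such that, for large $N$,
\begin{equation}\label{EDGE}
 \nu\big([2-A\theta^2,2]\big)\ge c\,\theta .
\end{equation}
Moreover, for each fixed $k$,
\begin{equation}\label{MOM}
 \int U_k\,d\nu\ \longrightarrow\ (k+1)\int_0^1\ell_\beta(q)^k\,dq .
\end{equation}
\end{lemma}

\begin{proof}
We compute in Guerra's interpolating system, close to its endpoint, and then
transfer the result to the SK model by (\ref{CONC}). Note that $\theta\to0$ and
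$\theta\ge N^{-2/39}$.

Let $\mu_N$ be obtained from $\mu$ by rounding up to multiples of $\theta/N$,
and let $x_N$ be its distribution function. Then $x_N(\theta)=x(\theta)$. The
rounding changes $\ell_\beta$ and the Parisi functional by $O(1/N)$. Take the
Ruelle cascade of $\mu_N$, with weights $w_\alpha$ and overlaps
$q(\alpha,\alpha')$. Let $y(\alpha)\in\mathbb R^N$ have independent centered
Gaussian coordinates with covariance $q(\alpha,\alpha')$. Write $\E^t$ for the
average over all the disorder and over replicas $(\sigma^a,\alpha^a)$ drawn
with weights proportional to
\[
 w_\alpha\exp\big(\beta\sqrt t\,H(\sigma)
 +\beta\sqrt{1-t}\;\sigma\cdot y(\alpha)\big).
\]
Put $q_{ac}=q(\alpha^a,\alpha^c)$ for $a\ne c$, and $q_{aa}=1$. We use three
standard facts \cite{GUERRA,TALBOOK,PANBOOK}.
\begin{enumerate}
\item[(i)] The Parisi functional at $\mu_N$ exceeds $\frac1N\E\log Z_\beta$ by
exactly $\frac{\beta^2}4\int_0^1\E^t(Q_{12}-q_{12})^2\,dt$.
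\item[(ii)] For every $t$ and $J$, the array $(q_{ac})$ has the law of the
cascade. It is ultrametric, it satisfies the Ghirlanda--Guerra identities, and
$q_{12}$ has law $\mu_N$.
\item[(iii)] Given $J$ and $q_{12}$, each of $\sigma^1,\sigma^2$ has the law of
a single replica given $J$. They are independent and identically distributed
once we also condition on the fields along the common part of their paths.
\end{enumerate}
Put $s=\theta^6$. By (i) we can fix $t\in[1-s,1]$ such that
\begin{equation}\label{ETA}
 \E^t(Q_{12}-q_{12})^2\le C\delta_N/s=C\theta^7 .
\end{equation}

Let $\nu^t$ be the analogue of $\nu$ under $\E^t$. The weights at $t$ are those
at $t=1$ tilted by
$V=\beta(\sqrt t-1)H+\beta\sqrt{1-t}\,\sigma\cdot y(\alpha)$. By Jensen's
inequality, the relative entropy of the law of $(J,\sigma)$ under $\E^t$ with
respect to its law in the SK model is at most $\E^tV-\E^1V$. This is at most
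$CNs$. Indeed $|H|\le N\|J\|/2$, the field term has mean zero under $\E^1$, and
integration by parts gives $\E^t\sigma\cdot y(\alpha)\le2\beta N\sqrt s$.

In the SK model the conditional mean of $N^{-1}\sigma\cdot g(\hat J)\sigma$
given $\sigma$ is a constant. So the first bound in (\ref{CONC}) holds for this
variable without conditioning. The entropy inequality then gives
\begin{equation}\label{TRANS}
 \Big|\int g\,d\nu^t-\int g\,d\nu\Big|\le C\operatorname{Lip}(g)\sqrt s .
\end{equation}

We also need the algebra of hierarchical matrices \cite{MP}, in the following
form. For $0\le u<1$ let $e^u_{ac}=\mathbf 1\{q_{ac}>u\}$, so that
$q_{ac}=\int_0^1e^u_{ac}\,du$. Let $X$ be a bounded function of finitely many
entries of the array. The Ghirlanda--Guerra identities say that
$\sum_c^*\E^t[Xe^u_{cb}]=x_N(u)\,\E^tX$. Ultrametricity gives
$e^u_{ac}e^{u'}_{cb}=e^u_{ab}e^{u'}_{cb}$ for $u\le u'$. Inside $\E^t[X\,\cdot]$
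the matrices therefore multiply by the rule
$e^ue^{u'}=x_N(u\vee u')\,e^{u\wedge u'}$. In a product of $k+1$ factors the
smallest level survives, and so
\begin{equation}\label{ALG}
 \rs{c_1,\dots,c_k}\E^t\big[Xq_{ac_1}\cdots q_{c_kb}\big]
 =\E^t\Big[X\int_0^{q_{ab}}(k+1)\Big(\int_u^1x_N\Big)^kdu\Big].
\end{equation}

For fixed $k$, the integration by parts of Lemma \ref{LREC} applies to $\E^t$,
with $\beta\sqrt t$ in place of $\beta_1$ and no second family. Iterating it,
\[
 \int U_k\,d\nu^t=(\beta\sqrt t)^k\rs{c_1,\dots,c_k}
 \E^t\big[Q_{1c_1}\cdots Q_{c_k1}\big]+o(1).
\]
Now (\ref{ETA}), (\ref{ALG}) and (\ref{TRANS}) prove (\ref{MOM}).

To prove (\ref{EDGE}), consider the event $\Omega=\{q_{12}\le\theta\}$ and put
$\omega=\E^t[q_{12}\mathbf 1_\Omega]$. By Lemma \ref{LPAR}, $\Omega$ has
probability $x(\theta)\asymp\theta$, and $\omega\asymp\theta^2$. Define a
measure $\rho$ on $\mathbb R$ by
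\[
 \int g\,d\rho=N^{-1}\E^t\big[\mathbf 1_\Omega\,\sigma^1\cdot g(J)\sigma^2\big].
\]
By (iii) and Jensen's inequality, for every $g\ge0$,
\begin{equation}\label{DOM}
 0\le\int g\,d\rho\le x(\theta)\,N^{-1}\E^t\,\sigma^1\cdot g(J)\sigma^1 .
\end{equation}
On $\Omega$, replacing an entry of $Q$ by the corresponding entry of $q$ costs
$O(\sqrt{\theta\cdot\theta^7})=O(\theta^4)$, by (\ref{ETA}) and
Cauchy--Schwarz. Hence $\rho$ has mass $\omega+O(\theta^4)$. Integration by
parts, (\ref{ALG}) with $k=1$, and Lemma \ref{LPAR} give
\[
 \int\lambda\,d\rho
 =\beta\sqrt t\rs c\E^t\big[\mathbf 1_\Omega Q_{1c}Q_{c2}\big]
 =2\sqrt t\;\E^t\Big[\mathbf 1_\Omega\int_0^{q_{12}}\ell_\beta\Big]+O(\theta^4)
 =2\omega+O(\theta^4).
\]
Also $\int(\lambda-2)_+\,d\rho\le C\theta/\sqrt N\le C\theta^4$ by (\ref{DOM}).
It follows that $\int(2-\lambda)_+\,d\rho\le C\theta^4$.

Take $g(\lambda)=\big(1-(2-\lambda)_+/(A\theta^2)\big)_+$, and note that
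$g(J)=g(\hat J)$. Then
\[
 \int g\,d\rho\ge\omega-C\theta^4-C\theta^2/A\ge\omega/2
\]
when $A$ and $N$ are large. By (\ref{DOM}), $\int g\,d\nu^t\ge c\theta$ with
$c$ independent of $A$. The error in (\ref{TRANS}) is at most $C\theta/A$.
Increasing $A$ if necessary, we obtain (\ref{EDGE}).
\end{proof}

We now put the pieces together in the spin glass phase.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\theta=\delta_N^{1/13}$ and $z=1-\theta$. We may assume $K\le1/\theta$,
since otherwise there is nothing to prove. For $\lambda=2\cos\varphi$ and
$\lambda'=2\cos\varphi'$, the classical Poisson kernel of the $U_k$ is
\[
 \Pi(\lambda,\lambda')=\sum_{k\ge0}z^kU_k(\lambda)U_k(\lambda')
 =\frac{1-z^2}{|1-ze^{i(\varphi+\varphi')}|^2\,|1-ze^{i(\varphi-\varphi')}|^2}
 >0 .
\]
Since $|1-ze^{i\varphi}|^2\le\theta^2+\varphi^2$, it is at least $c\theta^{-3}$
on $[2-A\theta^2,2]^2$. By (\ref{EDGE}) at both temperatures,
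\begin{equation}\label{SBIG}
 S:=\sum_{k\ge0}z^km_k\bar m_k=\iint\Pi\,d\nu\,d\bar\nu\ge c/\theta .
\end{equation}
Multiplying (\ref{STEP}) by $z^k$ and summing, we get
\begin{equation}\label{ABEL}
 S\,\E F'=v_0-\theta\sum_{k\ge0}z^kv_{k+1}+O\big(\theta^{-7}K/\sqrt N\big).
\end{equation}

The point is that the remainder is smaller than $S$ by a factor $\theta$. To
see this, note that $\sum_kz^kv_{k+1}$ is a combination of the four terms
$\E[p_{ab}F\,T_{ab}]$, $a,b\in\{1,2\}$, where
$T_{ab}=\sum_kz^kM^k_{1a}\bar M^k_{1b}$. For each $a$ we can write
$M^k_{1a}=\int U_k\,d\kappa_a$ with $|\kappa_a|\le\kappa_a^+$ and $\kappa_a^+$
a probability measure on $[-2,2]$. For $a=1$ both measures are $\nu$. For $a=2$
we take
\[
 \int g\,d\kappa_2=\E\Big[\frac{\sigma^1\cdot g(\hat J)\sigma^2}N
 \,\Big|\,\sigma^1,\sigma^2\Big],\qquad
 \int g\,d\kappa_2^+=\E\Big[\frac{\sigma^1\cdot g(\hat J)\sigma^1
 +\sigma^2\cdot g(\hat J)\sigma^2}{2N}\,\Big|\,\sigma^1,\sigma^2\Big].
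\]
By (\ref{MCONC}), $\|\int U_k\,d\kappa_a^+-m_k\|_2\le C(k+1)^3/\sqrt N$. The
same holds for the second family. Positivity of $\Pi$ therefore gives
\[
 \|T_{ab}\|_2\le\Big\|\iint\Pi\,d\kappa_a^+\,d\bar\kappa_b^+\Big\|_2
 \le S+C\theta^{-5}/\sqrt N .
\]

We have $|v_0|\le\sqrt K$ and $\|p_{ab}\|_2\le\sqrt K$. Also
$\theta^{-8}/\sqrt N\le N^{16/39-1/2}\to0$. Thus (\ref{ABEL}) implies, for
large $N$,
\[
 S\,\E F'\le2\sqrt K+C\theta S\sqrt K .
\]
Choose $F(p)=\tanh(p/\sqrt K)$, which is allowed because $K\ge1$. Chebyshev's
inequality gives $\E F'\ge c/\sqrt K$. Hence
\[
 c\le2K/S+C\theta K\le C'\theta K
\]
by (\ref{SBIG}). So $1+\chi_N=K\ge c/\theta$, and the theorem follows.
\end{proof}

When one temperature is above $T_c$ the same series converges, and it
determines the limit law.

\begin{proof}[Proof of Theorem \ref{T2}]
El Alaoui and Gaitonde \cite{EG} proved that, for $\beta_1<1$, the Gibbs
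average of $\sigma\sigma^{\mathsf T}$ has bounded expected operator norm. Hence
$K=O(1)$ and $\E Q_{12}^2=O(1/N)$.

Fix $k$ and let $N\to\infty$. Lemma \ref{LREC} with $a=2$ and $X=M^{k+1}_{12}$
gives $\|M^{k+1}_{12}\|_2\le\beta_1\|M^k_{12}\|_2+o(1)$. So $M^k_{12}\to0$ in
$L^2$, by induction. With $a=1$ and $X=1$ the lemma gives
$m_{k+1}=\beta_1m_k+o(1)$, so $m_k\to\beta_1^k$. Consequently
$\limsup_N|v_{k+1}|\le C(k+1)\beta_1^k$.

Sum (\ref{STEP}) over $k\le L$, and let first $N$ and then $L$ tend to
infinity. By (\ref{MOM}),
\[
 \sum_{k\ge0}\lim_Nm_k\bar m_k
 =\sum_{k\ge0}(k+1)\int_0^1(\beta_1\ell_{\beta_2})^k\,dq=\chi,
\]
so that $\E[p_{11}F]-\chi\,\E F'\to0$. Since $p_{11}$ is bounded in $L^2$, this
identity passes to every subsequential limit law. Taking sines and cosines for
$F$ shows that its characteristic function solves
$\phi'(u)=-\chi u\,\phi(u)$. The limit is therefore Gaussian of variance
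$\chi$.

Finally, Lemma \ref{LPAR} gives
$1-\ell_{\beta_2}(q)\sim\frac12\beta_2x'(0)q^2$ as $q\to0$, and
$1-\ell_{\beta_2}(q)\ge cq^2$ on $[0,1]$. The asymptotics of $\chi$ follows on
rescaling $q$ by $\sqrt{1-\beta_1}$ and using dominated convergence.
\end{proof}

Let us note what remains open. The exponent $2/39$ is not expected to be sharp:
extrapolating the cost $N|q|^7$ of \cite{RC} to typical fluctuations would give
$\chi_N\asymp N^{5/7}$, which we do not prove. Theorem \ref{T1} bounds the
second moment and does not describe the shape of the distribution. Our proofs
also use Gaussian couplings, whereas {\bf (BM)} simulated binary ones. The rate
of \cite{ALRATE} enters only through $\delta_N$, so the Parisi formula without
any rate already yields $\chi_N\to\infty$.

Together with \cite{ALCHAOS}, Theorem \ref{T1} shows that at any two distinct
temperatures in the spin glass phase
\[
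 c\,N^{-37/39}\ \le\ q^{(2),(N)}_{T_1,T_2}\ \longrightarrow\ 0 .
\]
The overlap vanishes, but its mean square exceeds that of independent samples
by a power of $N$. In this sense temperature chaos in the SK model is weak, as
the simulations of {\bf (BM)} suggested.

\end{document}
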